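\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}

\title[A short proof of the Han--Hu congruences]{A short proof of the Han--Hu congruences for the Thue--Morse and period-doubling continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Hu proved that the Stieltjes continued fractions defined by the Thue--Morse and period-doubling sequences are congruent modulo $4$ to explicit algebraic series. Their proof is a simultaneous induction on eight guessed formulas for the convergents. We give a short, self-contained proof of both congruences. Modulo $4$, any Stieltjes continued fraction with coefficients $\pm1$ is obtained from the generating series of those coefficients by a Catalan substitution, and each congruence then reduces to one quadratic equation over $\F_2$. The same identity leads to a proof of Han and Hu's conjecture that the two series are $2$-automatic modulo every power of $2$.
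\end{abstract}

\maketitle

\section{Introduction}

For a sequence $\mathbf a=(a_n)_{n\ge0}$ with values $\pm1$, put
\[
F_{\mathbf a}(x)=\cfrac{a_0}{1+\cfrac{a_1x}{1+\cfrac{a_2x}{1+\cdots}}}\ \in\Z[[x]].
\]
The fraction converges $x$-adically, because $f\mapsto\pm1/(1+xf)$ turns a congruence modulo $x^k$ into one modulo $x^{k+1}$. The Thue--Morse sequence $\mathbf t$ and the period-doubling sequence $\mathbf s$ are defined by
\[
t_0=1,\quad t_{2n}=t_n,\quad t_{2n+1}=-t_n;\qquad\quad s_{2n}=1,\quad s_{2n+1}=-s_n .
\]
Let $C=F_{\mathbf t}$ and $D=F_{\mathbf s}$. Congruences between series are coefficientwise, and all square roots have constant term $1$.

\begin{theorem}[Han and Hu {\cite[Theorems 1.1 and 1.2]{HH}}]\label{main}
We have
\begin{align}
C(x)&\equiv\frac{\sqrt{1-4x}-1}{2x}+1+\sqrt{2\sqrt{1-4x}-1}\pmod 4,\label{eqC}\\
D(x)&\equiv\frac{(1+\sqrt{1+4x})\sqrt{2\sqrt{1-4x^2}-1}-2}{2x}\pmod 4.\label{eqD}
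\end{align}
\end{theorem}

\subsection*{Previous work}
The only earlier proof of Theorem~\ref{main} that I know is the original one. Han and Hu guess formulas modulo $4$ for eight subsequences of the numerators and denominators of the convergents of $C$. They prove these by simultaneous induction, pass to the limit, and convert the resulting lacunary series into radicals. They then deduce \eqref{eqD} from \eqref{eqC} by the contraction theorem for continued fractions and a further computation. They conclude that $C$ and $D$ are $2$-automatic modulo $4$, and conjecture that the same holds modulo every $2^m$ \cite[Conjecture 1.9]{HH}.

Wu \cite{Wu} treated the paperfolding and Rudin--Shapiro sequences, again by describing subsequences of the convergents. Wu asked for which automatic sequences $\mathbf a$ the continued fraction is congruent modulo $4$ to an algebraic series in $\Z[[x]]$.

\subsection*{What is new}
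Section~\ref{sec:main} is a complete proof of Theorem~\ref{main} that quotes no other result. It uses no formulas for convergents, no guessing and no contraction, and it treats $C$ and $D$ in the same way. Its one lemma holds for every sequence of signs.

The other two sections are supplements and are not needed for Theorem~\ref{main}. Section~\ref{sec:kernel} recovers in a few lines the automaticity modulo $4$, with the exact kernels of \cite[Theorems 1.4 and 1.5]{HH}. Section~\ref{sec:general} proves the following theorem, which to my knowledge is new. It settles the conjecture of Han and Hu and answers Wu's question for $2$-automatic sequences.

\begin{theorem}\label{general}
For a sequence $\mathbf a$ with values $\pm1$, the following are equivalent.
\begin{enumerate}
\item[(i)] The sequence $\mathbf a$ is $2$-automatic.
\item[(ii)] The coefficient sequence of $F_{\mathbf a}$ is $2$-automatic modulo $2^m$ for every $m\ge1$.
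\item[(iii)] The coefficient sequence of $F_{\mathbf a}$ is $2$-automatic modulo $4$.
\item[(iv)] $F_{\mathbf a}$ is congruent modulo $4$ to a series in $\Z[[x]]$ algebraic over $\mathbb Q(x)$.
\end{enumerate}
\end{theorem}

\subsection*{Credit for ideas}
Han and Hu observed that $C$ and $D$ reduce to the Catalan series modulo $2$. Lemma~\ref{key} computes the next term of this $2$-adic expansion. The analogous first-order expansion about a constant continued fraction appears in Hu and Kalinin \cite[\S2]{HK}, for partial quotients that are indeterminates over $\F_p$. They use it to show that algebraicity forces automaticity, and our implication (iii)$\Rightarrow$(i) parallels their argument. They do not consider congruences modulo $4$. The quadratic equations over $\F_2$ for the generating series of the two sequences are classical; see \cite{CKMR,AS}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

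Let $c=(1-\sqrt{1-4x})/(2x)\in\Z[[x]]$ be the Catalan series, so that $c=1+xc^2$. Define three series in $x\Z[[x]]$:
\[
z=xc^2=c-1,\qquad u=xc,\qquad v=u(u(x)).
\]
Then
\begin{align}
u-u^2&=x, & 1-2u&=\sqrt{1-4x},\label{equ}\\
v-v^2&=u, & 1-2v&=\sqrt{1-4u}=\sqrt{2\sqrt{1-4x}-1},\label{eqv}
\end{align}
where the second line is the first with $u$ substituted for $x$. In the integral domain $\F_2[[x]]$ we have $y^2+y+u=(y+v)(y+v+1)$. Hence
\begin{equation}\label{roots}
\text{the only solutions of $y=y^2+u$ in $\F_2[[x]]$ are $v$ and $1+v$.}
\end{equation}
They are distinguished by their constant terms.

\begin{lemma}\label{key}
Let $\mathbf a$ be any sequence with values $\pm1$. Put $e_n=(1+a_n)/2$, $E(X)=\sum_{n\ge0}e_nX^n$ and $Y=c\,E(z)$. Then
\[
F_{\mathbf a}\equiv-c+2Y\pmod 4.
\]
\end{lemma}

\begin{proof}
Let $F_n$ be the continued fraction of $(a_n,a_{n+1},\dots)$, so that $F_n+xF_nF_{n+1}=a_n$. Since $c$ is a unit, we may write $F_n=c\,(g_n-1)$ with $g_n\in\Z[[x]]$. The relation becomes $(1+z)(g_n-1)+z(g_n-1)(g_{n+1}-1)=a_n$, that is,
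\begin{equation}\label{rec}
g_n=2e_n+zg_{n+1}-zg_ng_{n+1}.
\end{equation}
Modulo $2$, each $g_n$ is therefore a multiple of $zg_{n+1}$, hence of every power of $z$, hence zero. So the last term of \eqref{rec} vanishes modulo $4$. Iterating $g_n\equiv2e_n+zg_{n+1}$ gives $g_0\equiv2E(z)\pmod 4$.
\end{proof}

It remains to find $Y$ modulo $2$. We use $1-z\equiv c$ and $f(X^2)\equiv f(X)^2\pmod 2$.

\subsection*{The Thue--Morse sequence}
Here $e_{2n}=e_n$ and $e_{2n+1}=1-e_n$, so
\[
E(z)=(1-z)E(z^2)+\frac z{1-z^2}\equiv c\,E(z)^2+x\pmod 2 .
\]
Multiplying by $c$ gives $Y\equiv Y^2+u\pmod 2$. Since $Y$ has constant term $1$, \eqref{roots} gives $Y\equiv1+v\pmod 2$. By Lemma~\ref{key},
\begin{equation}\label{shortC}
C\equiv-c+1+(1-2v)\pmod 4 .
\end{equation}
By \eqref{eqv}, this is \eqref{eqC}.

\subsection*{The period-doubling sequence}
Here $e_{2n}=1$ and $e_{2n+1}=1-e_n$, so
\[
E(z)=\frac1{1-z}-zE(z^2)\equiv\frac1c+xc^2E(z)^2\pmod 2 .
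\]
Multiplying by $c$ gives
\begin{equation}\label{eqY}
Y\equiv1+uY^2\pmod 2 .
\end{equation}
Thus $uY$ solves the equation in \eqref{roots} and has constant term $0$, so $uY\equiv v\pmod 2$. Since $x=(1-u)u$, Lemma~\ref{key} gives
\begin{equation}\label{shortD}
xD\equiv-u+2(1-u)v\pmod 4 .
\end{equation}

Let $R$ be the right side of \eqref{eqD}. By \eqref{equ} and \eqref{eqv},
\[
xR=\bigl(1-u(-x)\bigr)\bigl(1-2v(x^2)\bigr)-1 .
\]
The series $u(-x)$ and $u$ agree modulo $2$, so their squares agree modulo $4$. Hence
\[
u(-x)=u(-x)^2-x\equiv u^2-x=u-2x\pmod 4 .
\]
Also $v(x^2)\equiv v^2=v-u\pmod 2$. Therefore
\[
xR\equiv-u+2x+2(1-u)(v-u)=-u+2(1-u)v\pmod 4 .
\]
Comparison with \eqref{shortD} proves \eqref{eqD}, and completes the proof of Theorem~\ref{main}.\qed

\section{The kernels modulo 4}\label{sec:kernel}

Write $f\to(f_0,f_1)$ when $f(x)=f_0(x^2)+xf_1(x^2)$. The \emph{$2$-kernel} of $f$ is the smallest set that contains $f$ and is closed under passing to $f_0$ and $f_1$. The coefficient sequence of $f$ is \emph{$2$-automatic} if this set is finite.

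\begin{corollary}[{\cite[Theorems 1.4 and 1.5]{HH}}]
Let $S=\sum_{k\ge0}x^{2^k}$, $V=\sum_{k\ge0}x^{4^k}$ and $W=S-V$. The $2$-kernels of $C$ and $D$ modulo $4$ are
\begin{gather*}
\{C,\ 1+2V,\ 2-c,\ 1+2W,\ 2,\ 1+2S,\ -c,\ 0,\ -1+2S\},\\
\{D,\ 1+2W,\ 1+2V,\ 0,\ 2\}.
\end{gather*}
In particular, both coefficient sequences are $2$-automatic modulo $4$.
\end{corollary}

\begin{proof}
Clearly $S\to(S,1)$, $V\to(W,1)$ and $W\to(V,0)$. Modulo $2$ we have $S+S^2\equiv x$ and $V+V^2\equiv S$, so $u\equiv S$ and $v\equiv V$, as in \eqref{roots}. Hence
\[
xc=x+u^2\equiv x+S^2=x+2xS(x^2)+\bigl(x^2+S(x^2)^2\bigr)\pmod 4 .
\]
By the same congruence at $x^2$, the last bracket is $x^2c(x^2)$ modulo $4$. So $c\to(1+2S,c)$ modulo $4$. For the period-doubling sequence, \eqref{eqY} reads $Y\equiv1+S\cdot Y(x^2)\pmod 2$, so $Y\to(1+SY,Y)=(1+V,Y)$ modulo $2$. From $C\equiv-c+2+2V$ and $D\equiv-c+2Y$ we now read off, modulo $4$,
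\begin{align*}
C&\to(1+2V,\ 2-c), & D&\to(1+2W,\ D),\\
1+2V&\to(1+2W,\ 2), & 1+2W&\to(1+2V,\ 0),\\
2-c&\to(1+2S,\ -c), & -c&\to(-1+2S,\ -c),\\
\pm1+2S&\to(\pm1+2S,\ 2), & 2&\to(2,0),\qquad 0\to(0,0).
\end{align*}
With the kernels numbered in the stated order, these are the tables of \cite{HH}. The listed series are distinguished by their first three coefficients.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec:general}

Let $\N=\{0,1,2,\dots\}$. Call an array $A\colon\N^d\to\Z/2^m\Z$ \emph{automatic} if its kernel
\[
\{\,n\mapsto A(2^in+r)\ :\ i\ge0,\ r\in\{0,\dots,2^i-1\}^d\,\}
\]
is finite. For $d=1$ this is $2$-automaticity. In this section only, we use two published theorems.

\begin{itemize}
\item \emph{Christol's theorem} \cite{CKMR}: a series in $\F_2[[x]]$ is algebraic over $\F_2(x)$ if and only if its coefficient sequence is automatic.
\item \emph{The Denef--Lipshitz theorem} \cite[Theorems 3.1 and 4.1]{DL}: if a series in $\Z[[x_1,\dots,x_d]]$ is algebraic over $\mathbb Q(x_1,\dots,x_d)$, then its coefficient array is automatic modulo every $2^m$.
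\end{itemize}

We also need some standard closure properties (compare \cite{AS}), whose proofs we include.

\begin{lemma}\label{closure}
Automatic arrays with values in $\Z/2^m\Z$ are closed under:
\begin{enumerate}
\item[(a)] pointwise sums and products;
\item[(b)] substitutions $n\mapsto Ln+b$, where the matrix $L$ and the vector $b$ have entries in $\N$;
\item[(c)] the summation $(\Sigma A)(n)=\sum_{j\ge0}A(n,j)$, provided that for each $n$ only finitely many terms are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate.

For (b), divide coordinatewise to write $Lr+b=2^iq+r'$, with the entries of $r'$ in $\{0,\dots,2^i-1\}$. Then $A(L(2^in+r)+b)=A'(Ln+q)$ for some $A'$ in the kernel of $A$, and $q$ is bounded independently of $i$ and $r$.

For (c), let $M$ be the linear span of the kernel of $A$. It is finite, and $\Sigma$ is defined on each of its elements. The identity
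\[
(\Sigma A)(2^in+r)=\sum_{j\ge0}\ \sum_{0\le\ell<2^i}A(2^in+r,\,2^ij+\ell)
\]
shows that the kernel of $\Sigma A$ lies in the finite set $\Sigma M$.
\end{proof}

\subsection*{(i) implies (ii)}
Since $z=x+O(x^2)$, we have $\Z[[x]]=\Z[[z]]$. The series $g_n$ from the proof of Lemma~\ref{key} are divisible by $2$, so we can write $g_n=2\sum_kH(n,k)z^k$ with $H(n,k)\in\Z$. Iterating the exact identity \eqref{rec} gives
\[
g_n=\sum_{j\ge0}z^j\bigl(2e_{n+j}-zg_{n+j}g_{n+j+1}\bigr),
\]
that is,
\begin{equation}\label{eqH}
H(n,k)=e_{n+k}-2\sum_{j,p,q\ge0}\delta(j+p+q+1,\,k)\,H(n+j,p)\,H(n+j+1,q).
\end{equation}
Here $\delta$ is the Kronecker delta. It is automatic, since its kernel is $\{\delta,0\}$.

Modulo $2$, the array $H(n,k)\equiv e_{n+k}$ is automatic by Lemma~\ref{closure}(b). Suppose that $H$ is automatic modulo $2^m$. By Lemma~\ref{closure}, so is the sum in \eqref{eqH}. Twice that sum is then automatic modulo $2^{m+1}$, and hence so is $H$. By induction, $H$ is automatic modulo every power of $2$.

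To return to the variable $x$, let $B(N,k)$ be the coefficient of $x^N$ in $cz^k$. It vanishes for $k>N$. The series $\sum_{N,k}B(N,k)x^Ny^k=c/(1-yz)$ is algebraic, so $B$ is automatic modulo $2^m$ by the Denef--Lipshitz theorem. The coefficient of $x^N$ in $F_{\mathbf a}=c\,(g_0-1)$ is
\[
-B(N,0)+2\sum_{k\ge0}H(0,k)\,B(N,k),
\]
which is automatic modulo $2^m$ by Lemma~\ref{closure}.

\subsection*{Each of (ii) and (iv) implies (iii)}
The first implication is trivial. The second is the Denef--Lipshitz theorem.

\subsection*{(iii) implies (i)}
The algebraic series $c$ is automatic modulo $4$. By Lemma~\ref{key}, the series $Y\equiv(F_{\mathbf a}+c)/2$ is therefore automatic modulo $2$. Now work over $\F_2$. By Christol's theorem, $E(z)=Y/c$ is algebraic over $\F_2(x)$. This field is contained in $\F_2(z)$, because $x=z/(1+z)^2$. The substitution $X\mapsto z$ is an isomorphism $\F_2[[X]]\to\F_2[[x]]$, so $E(X)$ is algebraic over $\F_2(X)$. By Christol's theorem again, $(e_n)$ is automatic, and so is $\mathbf a$.

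\subsection*{(i) implies (iv)}
It suffices to find an algebraic series $\tilde E\in\Z[[X]]$ with $\tilde E\equiv E\pmod 2$. Indeed, $-c+2c\,\tilde E(z)$ is then algebraic, and it is congruent to $F_{\mathbf a}$ modulo $4$ by Lemma~\ref{key}. We use the standard reduction to a simple root, as in Furstenberg \cite{Fu}.

Work over $\F_2$. By Christol's theorem there is a nonzero $P\in\F_2[X,y]$ with $P(X,E)=0$. Choose one of least degree in $y$. The derivative $P_y$ is a nonzero polynomial. Otherwise we could write $P=P_0^2+XP_1^2$, and separating even and odd powers of $X$ would give $P_0(X,E)=P_1(X,E)=0$, contradicting minimality. By minimality again, $P_y(X,E)\ne0$. Let $r$ be its order at $X=0$.

Write $E=h+X^rw$, where $h$ is a polynomial and $w(0)=0$. Then $P_y(X,h)$ also has order $r$, and
\[
P(X,h+X^rT)=P(X,h)+X^rP_y(X,h)\,T+X^{2r}T^2G(X,T)
\]
for some polynomial $G$. Setting $T=w$ shows that $X^{2r+1}$ divides $P(X,h)$. Hence $Q(X,T)=X^{-2r}P(X,h+X^rT)$ is a polynomial with
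\[
Q(X,w)=0,\qquad Q(0,0)=0,\qquad Q_T(0,0)=1 .
\]
Lift $h$ and $Q$ to integer polynomials $\tilde h$ and $\tilde Q$ with coefficients in $\{0,1\}$. Since $\tilde Q(0,0)=0$ and $\tilde Q_T(0,0)=1$, solving one coefficient at a time gives a unique $\tilde w\in X\Z[[X]]$ with $\tilde Q(X,\tilde w)=0$. The same uniqueness holds over $\F_2$, so $\tilde w$ reduces to $w$. Take $\tilde E=\tilde h+X^r\tilde w$. This completes the proof of Theorem~\ref{general}.\qed

\end{document}
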